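\documentclass[11pt]{article}
\usepackage{latexsym,amsmath,amssymb}
\title{Spinor Estimates and the Range of the $\hat{A}$-Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Def}{Def.}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Corollary}[Def]{Corollary}

\newcommand{\Proof}{{\em{Proof: }}}
\newcommand{\QED}{\ \hfill $\rule{2mm}{2.25mm}$ \\[1em]}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ha}{\mathbb{H}}
\newcommand{\Spin}{{\rm Spin}}
\newcommand{\dist}{{\rm dist}}

\begin{document}
\maketitle

\begin{abstract}
A closed spin manifold of dimension $4m$ with non-negative scalar curvature
satisfies $|\hat{A}| \leq 2^m$. If the curvature is only almost non-negative,
the known bound is $2^{2m-1}$, due to Gromov and Gallot. We prove that in this
situation the $\hat{A}$-genus is the graded dimension of the spinors fixed by a
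closed subgroup of $\Spin(4m)$. Hence either $|\hat{A}| = 2^{2m-1}$ or
$|\hat{A}| \leq 2^{2m-2}+2^{m-1}$, and for large $m$ almost all values below the
Gromov--Gallot bound are excluded. This gives new obstructions to almost
non-negative Ricci curvature on simply connected manifolds. For almost
non-negative scalar curvature with controlled isoperimetric constant, both of
the above numbers are attained in every dimension $4m$, and in dimension eight
we find all values. We also determine the growth rate of the B\"ar--Dahl
invariant.
\end{abstract}

\section{Introduction}
Our problem belongs to the index theory of the Dirac operator. Let $(M,g)$ be a
closed, connected Riemannian manifold of dimension $n$ with scalar curvature
$R$. If $M$ is spin and $n=4m$, the index of the Dirac operator is the genus
$\hat{A}(M)$. When $R \geq 0$, every harmonic spinor is parallel, and the
classification of holonomy groups gives the sharp inequality
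\begin{equation}
|\hat{A}(M)| \;\leq\; 2^m \;, \label{exact}
\end{equation}
see \cite{Fu}. We ask which values $\hat{A}(M)$ can take if a small amount of
negative curvature is allowed. There are two usual ways to say what small means:
\begin{description}
\item[(I)] The Ricci curvature is almost non-negative relative to the diameter,
\[ {\rm Ric} \cdot {\rm diam}(M)^2 \;\geq\; -\varepsilon \;. \]
\item[(II)] The scalar curvature is almost non-negative relative to the
isoperimetric constant,
\[ R \cdot {\rm Vol}(M)^{2/n} \;\geq\; -\varepsilon\, k^2 \;, \qquad
k \;=\; \inf \frac{A}{V^{(n-1)/n}} \;. \]
Here $V$ and $A$ are the volume and the boundary area of a smooth region
containing at most half the volume of $M$.
\end{description}
We treat the two cases together. Let $\mu_0 < \mu_1$ be the two lowest
eigenvalues of the operator $-\Delta + R/4$ on functions, and consider the scale
invariant condition
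\begin{equation}
\mu_0 \;\geq\; -\varepsilon\, \mu_1 \;. \label{cond}
\end{equation}
For small $\varepsilon$, each of (I) and (II) implies (\ref{cond}), with
$\varepsilon$ multiplied by a dimensional constant. Indeed, the eigenvalue
estimates of Li and Yau \cite{LY} in case (I), and of Cheeger \cite{Ch} in case
(II), give $R \geq -c(n)\,\varepsilon \lambda_1$, where $\lambda_1$ is the first
positive eigenvalue of $-\Delta$. The min-max principle then yields
(\ref{cond}).

Gromov \cite{Gr} and Gallot \cite{Ga} proved that, under (I) with $\varepsilon$
small,
\begin{equation}
|\hat{A}(M)| \;\leq\; 2^{2m-1} \;, \label{GG}
\end{equation}
and their argument also covers (II). As far as we know, (\ref{GG}) has remained
the only obstruction to (I) for simply connected manifolds; compare the
introduction of \cite{KPT}. If the fundamental group is infinite, Chen, Ge, and
Han \cite{CGH} showed that almost non-negative Ricci curvature forces
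$\hat{A}(M)=0$. In connection with a question of Gromov, Ma, Wang, Yu, and Zhu
\cite{MWYZ} bounded $\hat{A}(M)$ in terms of the quantities in (II), without
assuming $\varepsilon$ small. The work closest to ours is that of B\"ar and Dahl
\cite{BD}, who count the small eigenvalues of the conformal Laplacian. They
bound this count from below by an inequality like (\ref{GG}), and from above by
using manifolds of special holonomy. Since those obey (\ref{exact}), the two
bounds differ by a factor $2^{m-1}$.

Our aim is to close this gap for the scalar curvature, and to decide whether
(\ref{GG}) is the only restriction. We use an idea from the work of Bray and
Finster \cite{BF} on the Positive Mass Theorem: when the Weitzenb\"ock formula
makes the derivative of a spinor small, an isoperimetric inequality fixes the
length of the spinor outside a set of small measure. We apply this to all low
eigenspinors at once, and to their whole $\Spin(n)$-orbit in place of their
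length. The stabilizer of the orbit then plays the role of a holonomy group, and
it computes the index exactly, whatever the geometry of the exceptional set. Let
$S_\pm$ be the complex half-spin representations, and $S_\pm^H$ the subspaces
fixed by a group $H$. Our main result is as follows.
\begin{Thm} \label{main}
For every $n=4m$ there is $\varepsilon>0$ such that for any closed, connected
spin manifold $(M^n,g)$ satisfying (\ref{cond}), there is a closed subgroup
$H \subset \Spin(n)$ with
\begin{equation}
\hat{A}(M) \;=\; \dim S_+^H - \dim S_-^H \;. \label{formula}
\end{equation}
The number of integers of this form is $o(2^{2m})$ as $m \to \infty$, and
\begin{equation}
|\hat{A}(M)| \;=\; 2^{2m-1} \qquad \mbox{or} \qquad
|\hat{A}(M)| \;\leq\; 2^{2m-2} + 2^{m-1} \;. \label{gap}
\end{equation}
Conversely, each of the two numbers in (\ref{gap}) is the $\hat{A}$-genus of a
closed spin $n$-manifold which has metrics satisfying {\rm (II)} for every
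$\varepsilon>0$. For $n=8$, this is true of every integer allowed by
(\ref{gap}), namely of $0, \pm 1, \ldots, \pm 6$ and $\pm 8$.
\end{Thm}
As applications, we show that (\ref{GG}) is not the only obstruction to (I) on
simply connected manifolds of dimension $4m \geq 8$, whereas in dimension four
it is, up to homeomorphism. We also classify the simply connected $8$-manifolds
which admit (\ref{cond}) for every $\varepsilon$, and we find the growth rate of
the B\"ar--Dahl invariant. We do not decide whether (\ref{GG}) is attained under
the stronger hypothesis (I) when $m \geq 2$. Nor do we determine all the values
which occur under (II) when $m \geq 3$.

\section{Spinors, the Ground State Measure}
We first fix notation, referring to \cite{LM} for background. Let $n=4m$ and
$G=\Spin(n)$. The spin representation $S=S_+ \oplus S_-$ has two summands of
dimension
\[ N \;=\; 2^{2m-1} \;. \]
They are the eigenspaces of a central element $\omega \in G$ lying over
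$-1 \in {\rm SO}(n)$. Every $h \in G$ is conjugate to the exponential of an
infinitesimal rotation with angles $\theta_1,\ldots,\theta_{2m}$. Its
eigenvalues on $S$ are $\exp \frac{i}{2}(\pm\theta_1 \pm \cdots \pm \theta_{2m})$,
and those with an even number of minus signs belong to $S_+$. Therefore
\begin{equation}
\frac{1}{N}\, {\rm tr}_{S_\pm}(h) \;=\; \prod_{j=1}^{2m} \cos \frac{\theta_j}{2}
\;\pm\; (-1)^m \prod_{j=1}^{2m} \sin \frac{\theta_j}{2} \;. \label{char}
\end{equation}
For a closed subgroup $H \subset G$ we write
\[ I(H) \;=\; \dim S_+^H - \dim S_-^H \;=\;
\int_H \left( {\rm tr}_{S_+}(h) - {\rm tr}_{S_-}(h) \right) dh \;, \]
where $dh$ is the Haar probability measure. Conjugating $H$ by a reflection of
$\R^n$ changes the sign of $I(H)$.

Now let $M$ be spin, with principal $G$-bundle $P$. If $W$ is a unitary
representation of $G$, a section $\Phi$ of the associated bundle is an
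equivariant map $P \to W$, and $\nabla \Phi$ is its horizontal derivative. Thus
an equivariant Lipschitz map $F: W \to W'$ produces a new section $F(\Phi)$ with
\begin{equation}
|\nabla F(\Phi)| \;\leq\; {\rm Lip}(F)\: |\nabla \Phi| \;. \label{kato}
\end{equation}
For $F(w)=|w|$ this is Kato's inequality.

The Dirac operator satisfies the Weitzenb\"ock formula
$D^2=\nabla^* \nabla + R/4$. To remove the curvature term, let $u>0$ be the
eigenfunction of $-\Delta+R/4$ with eigenvalue $\mu_0$, normalized so that
$d\nu = u^2\, d{\rm vol}$ is a probability measure. We denote the norm of
$L^2(\nu)$ by $\|\cdot\|$. For a spinor or a function $\phi$,
\[ |\nabla (u\phi)|^2 \;=\; u^2\, |\nabla \phi|^2
+ \langle \nabla u, \nabla (u |\phi|^2) \rangle \;. \]
Integrating by parts and using the equation for $u$, we get for spinors
\begin{equation}
\int_M |D(u\phi)|^2 \,d{\rm vol} \;=\; \|\nabla \phi\|^2 + \mu_0\, \|\phi\|^2 \;.
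\label{weitz}
\end{equation}
This is Perelman's weighted form of the Weitzenb\"ock formula, see \cite{BO}.
For a function $f$ with $\nu$-mean $\bar{f}$, the same calculation gives the
Poincar\'e inequality
\begin{equation}
(\mu_1-\mu_0)\, \|f-\bar{f}\|^2 \;\leq\; \|\nabla f\|^2 \;. \label{poinc}
\end{equation}

Finally, $D$ maps the positive eigenspinors of $D^2$ with a given non-zero
eigenvalue isomorphically onto the negative ones. If $k_\pm$ denotes the number
of eigenvalues of $D^2$ on positive and negative spinors in an interval $[0,c]$,
the index theorem thus reads
\begin{equation}
\hat{A}(M) \;=\; k_+ - k_- \;. \label{index}
\end{equation}
In particular, (\ref{weitz}) shows that $\hat{A}(M)=0$ if $\mu_0>0$.

\section{Estimates of the Low Eigenspinors}
Our first lemma says that a section with small derivative stays near a single
orbit, except on a set of small measure.
\begin{Lemma} \label{orbit}
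Given a unitary representation $W$ of $G$ and numbers $\eta, \Lambda>0$, there
is a constant $c$, independent of $M$, with the following property. For every
section $\Phi$ of the associated bundle with $\|\Phi\| \leq \Lambda$, there is
$v \in W$ with $|v| \leq 2\Lambda$ and
\[ \| \dist(\Phi, Gv) \| \;\leq\; \eta
+ \frac{c}{\sqrt{\mu_1-\mu_0}}\: \|\nabla \Phi\| \;. \]
\end{Lemma}
{\Proof}
The set where $|\Phi| \leq 2\Lambda$ has $\nu$-measure at least $1/2$. Cover the
ball of radius $2\Lambda$ in $W$ by $J$ balls of radius $\eta$ with centers in
that ball. For one of the centers $v$, the function $f=\dist(\Phi,Gv)$ on $M$ is
at most $\eta$ on a set of measure at least $1/(2J)$. Hence
$\bar{f} \leq \eta + \sqrt{2J}\, \|f-\bar{f}\|$, and so
\[ \|f\| \;\leq\; \eta + (1+\sqrt{2J})\, \|f-\bar{f}\| \;. \]
It remains to apply (\ref{poinc}) and (\ref{kato}).
\QED
For the rest of this section, $M_i$ is a sequence of closed, connected spin
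$n$-manifolds with
\begin{equation}
\mu_0(M_i) \to 0 \qquad \mbox{and} \qquad \liminf_{i \to \infty} \mu_1(M_i) > 0 \;.
\label{seq}
\end{equation}
We pass to a subsequence along which, for each $j$ and each chirality, the
$j$-th eigenvalue of $D^2$ converges in $[0,\infty]$. Let $k_\pm$ be the number
of eigenvalues on positive and negative spinors whose limit is zero.
\begin{Lemma} \label{count}
The numbers $k_\pm$ are finite, and there is a closed subgroup $H \subset G$
with $k_\pm = \dim S_\pm^H$.
\end{Lemma}
{\Proof}
Take finite numbers $l_\pm \leq k_\pm$, and put $l=l_+ + l_-$. Choose
orthonormal eigenspinors $u_i \phi_i^1, \ldots, u_i \phi_i^l$ of $D^2$ belonging
to the lowest $l_\pm$ eigenvalues of each chirality. The $\phi_i^a$ are
orthonormal in $L^2(\nu_i)$, and (\ref{weitz}) gives
$\|\nabla \phi_i^a\| \to 0$. We regard
\[ \Phi_i \;=\; (\phi_i^1, \ldots, \phi_i^l) \]
as a section of the bundle associated with $W=S_+^{l_+} \oplus S_-^{l_-}$. Apply
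Lemma~\ref{orbit} with $\eta$ tending to zero sufficiently slowly. After passing
to a subsequence, we obtain $v=(v_1,\ldots,v_l) \in W$ with
\begin{equation}
\| \dist(\Phi_i, Gv) \| \;\to\; 0 \;. \label{conc}
\end{equation}
Consequently, for every continuous, $G$-invariant function $Q$ on $W$ of at most
quadratic growth,
\begin{equation}
\int_{M_i} Q(\Phi_i) \,d\nu_i \;\to\; Q(v) \;. \label{Q}
\end{equation}
Taking for $Q$ the scalar products of the components, we see that
$v_1,\ldots,v_l$ are orthonormal in $S$. Thus $l_\pm \leq N$. This proves that
$k_\pm \leq N$, and from now on we take $l_\pm=k_\pm$.

Let $H$ be the stabilizer of $v$ (so that $H=G$ if $l=0$). It fixes each $v_a$,
whence $k_\pm \leq \dim S_\pm^H$. Suppose that this inequality is strict, say
for $S_+$. Then there is a unit vector $\sigma \in S_+^H$ orthogonal to all the
$v_a$. Since $H$ fixes $\sigma$, the rule $gv \mapsto g\sigma$ defines a smooth
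equivariant map on the compact submanifold $Gv \subset W$. We extend it to a
smooth map with compact support and average over $G$. The result is an
equivariant, bounded Lipschitz map
\[ F : W \to S_+ \qquad \mbox{with} \qquad F(v)=\sigma \;. \]
Consider the positive spinors $\chi_i=F(\Phi_i)$, which are defined on all of
$M_i$. By (\ref{kato}) and (\ref{Q}),
\[ \|\nabla \chi_i\| \to 0 \;, \qquad \|\chi_i\| \to 1 \;, \qquad
\int_{M_i} \langle \chi_i, \phi_i^a \rangle \,d\nu_i \;\to\;
\langle \sigma, v_a \rangle = 0 \;. \]
In view of (\ref{weitz}) and the min-max principle, the $(k_+ +1)$-st eigenvalue
of $D^2$ on positive spinors tends to zero. This contradicts the definition of
$k_+$.
\QED
All the remaining eigenvalues stay above a positive constant. Hence
(\ref{index}) applies and gives the following.
\begin{Corollary} \label{cor}
Along the subsequence, $\hat{A}(M_i) = k_+ - k_- = I(H)$ for all large $i$.
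\end{Corollary}
So far we know nothing about the group $H$. In the next section we bound $I(H)$
for arbitrary groups, and we construct manifolds which realize the extreme
cases.

\section{Upper and Lower Bounds for the Index}
We start with the upper bound.
\begin{Lemma} \label{upper}
For every closed subgroup $H \subset G$, either $|I(H)|=N$ or
$|I(H)| \leq (\frac{1}{2}+2^{-m})\, N$.
\end{Lemma}
{\Proof}
We may assume that $m \geq 2$ and $I(H) \geq 0$. The kernel of the
representation $S_+$ is then $\{1,\omega\}$. If $H$ lies in this kernel, $I(H)$
is $0$ or $N$. Otherwise the image of $H$ in ${\rm U}(S_+)$ is a non-trivial
compact Lie group, so some $h \in H$ acts on $S_+$ with prime order $p$. Let
$\rho N$ be the dimension of its fixed space in $S_+$. Since $I(H) \leq \rho N$,
it suffices to show that $\rho \leq \frac{1}{2}+2^{-m}$.

Suppose that $p=2$. Then $\rho=\frac{1}{2}(1+{\rm tr}_{S_+}(h)/N)$, and $h^2$ is
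$1$ or $\omega$. In the first case all angles lie in $\pi\Z$, so (\ref{char})
equals $0$ or $\pm 1$. The value $+1$ is excluded because $h$ acts
non-trivially, and thus $\rho \leq \frac{1}{2}$. In the second case all angles
are odd multiples of $\pi/2$. Both products in (\ref{char}) then have modulus
$2^{-m}$, and $\rho \leq \frac{1}{2}+2^{-m}$.

Suppose that $p$ is odd. Replacing $h$ by $h^2$, we may assume that $h^p=1$.
Then $\theta_j=2\pi a_j/p$ with integers $a_j$, not all divisible by $p$. If $p$
divides $a_j$ but not $a_l$, we pair the weights of $S_+$ by reversing the
$j$-th and $l$-th signs. The two eigenvalues in a pair differ by the factor
$e^{\pm i\theta_l} \neq 1$, so $\rho \leq \frac{1}{2}$. If $p$ divides no $a_j$,
we average (\ref{char}) over the powers of $h$. H\"older's inequality and the
binomial formula give
\[ \rho \;\leq\; \frac{1}{p} \sum_{t=0}^{p-1}
\left( \cos^{2m} \frac{\pi t}{p} + \sin^{2m} \frac{\pi t}{p} \right)
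\;=\; \frac{1}{N} \sum_{l \in 2p\Z} \binom{2m}{m+l} \;. \]
For $m=2,3,4,5$ only $l=0$ contributes, and the values are $\frac{3}{4}$,
$\frac{5}{8}$, $\frac{35}{64}$, $\frac{63}{128}$. Each is at most
$\frac{1}{2}+2^{-m}$. The middle expression is non-increasing in $m$, so it
stays below $\frac{1}{2}$ for $m \geq 5$.
\QED
Further down, the possible values remain sparse.
\begin{Lemma} \label{sparse}
The number of values of $I(H)$, for closed subgroups $H \subset \Spin(4m)$, is
$o(2^{2m})$ as $m \to \infty$.
\end{Lemma}
{\Proof}
Let $\tau(h)=\prod_j \cos(\theta_j/2)$ be the normalized trace on $S$, and put
\[ t(H) \;=\; \int_H \tau(h) \,dh \;=\; 2^{-2m} \dim S^H \;. \]
Let $T \subset [0,1]$ be the closure of the set of these numbers, taken over all
$m$ and all $H$. We claim that $T$ consists of rational numbers.

Denote by $\ell(h)$ the Hilbert--Schmidt norm of $1-h$ acting on $\R^{4m}$. Then
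$\ell(h^{-1})=\ell(h)$ and $\ell(gh) \leq \ell(g)+\ell(h)$. Since
$\ell(h)^2=8\sum_j \sin^2(\theta_j/2)$, we have
\begin{equation}
|\tau(h)| \;\leq\; \exp \left( -\ell(h)^2/16 \right) \;. \label{tau}
\end{equation}
Suppose that $t(H_i) \to t$, where the dimension may depend on $i$. Passing to a
subsequence, we may assume that for every integer $r$, the Haar measure of
$\{\ell \leq r\} \subset H_i$ converges to a number $p(r)$. Let
$p=\sup_r p(r)$. If $p=0$, then $t=0$ by (\ref{tau}).

If $p>0$, we use Freiman's argument for sets of small doubling. Fix $r$ with
$p(r)>p/2$, and put
\[ A_i \;=\; \{ h \in H_i \;:\; \ell(h) \leq r \} \;, \qquad K_i \;=\; A_i A_i \;. \]
Fix an integer $s$. If $h \in H_i$ and $\ell(h) \leq s$, both $A_i$ and $hA_i$
lie in $\{\ell \leq r+s\}$. For large $i$ this set has less than twice the
measure of $A_i$. Hence $A_i$ meets $hA_i$, which means that $h \in K_i$. Taking
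$s=4r$, we conclude that $K_i$ is a closed subgroup of $H_i$, of index at most
$2/p$. Since $s$ is arbitrary, $\ell$ tends to infinity uniformly on
$H_i \setminus K_i$. By (\ref{tau}),
\begin{equation}
t(H_i) \;=\; \frac{t(K_i)}{[H_i:K_i]} + o(1) \;. \label{tH}
\end{equation}
The mean of $\ell^2$ over $K_i$ is twice the codimension of the subspace of
$\R^{4m}$ fixed by $K_i$, and it is at most $4r^2$. Thus $K_i$ is conjugate to a
subgroup of $\Spin(2d)$ with $d \leq r^2$. On this group $\tau$ is the
normalized trace of a representation of dimension $2^d$, so
$t(K_i) \in 2^{-r^2}\Z$. The quotient in (\ref{tH}) therefore ranges over a
finite set of rational numbers. This proves the claim.

If $H'$ is the group generated by $H$ and $\omega$, then $S^{H'}=S_+^H$, so that
$2^{-2m} I(H) = 2t(H')-t(H)$. Hence all the numbers $2^{-2m} I(H)$ lie in
$\{2x-y : x,y \in T\}$. This set is compact and countable, so it can be covered
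by finitely many intervals of arbitrarily small total length. It therefore
contains only $o(2^{2m})$ points of $2^{-2m}\Z$.
\QED
For the lower bounds, we resolve flat orbifolds. The pieces which we insert need
not carry parallel spinors, because they will lie in the exceptional set. They
only have to be spin and scalar-flat.
\begin{Lemma} \label{fill}
Let $q \in \{2,3,4\}$, let $\Z_q$ act on $\C^{2m}$ by scalars, and choose a spin
structure on $(\C^{2m} \setminus \{0\})/\Z_q$. Then there is a complete,
connected, scalar-flat spin manifold $Z$ which, outside a compact set, is
isomorphic as a spin manifold to the complement of a ball in $\C^{2m}/\Z_q$. On
this end, $\partial^j (g-\delta)=O(r^{-\beta-j})$ for $j=0,1,2$ and some
$\beta>0$.
\end{Lemma}
{\Proof}
The spin structures correspond to the lifts of $\Z_q$ to $G$. There is one lift
for $q=3$, and there are two for $q=2,4$.

For pairwise coprime, non-zero integers $a_0,\ldots,a_{2m}$, let
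$P(a_0,\ldots,a_{2m})$ be the quotient of the round sphere in $\C^{2m+1}$ by the
circle action with these weights. It is an orbifold with isolated singularities,
and it has positive curvature by O'Neill's formula. If $\sum a_j$ is even, the
circle lifts to $\Spin(4m+2)$. Along the sphere, the tangent bundle of
$\C^{2m+1}$ is the sum of the horizontal bundle and two equivariantly trivial
line bundles, so the orbifold is spin. At the point $[1:0:\cdots:0]$, the
generator $e^{2\pi i/a_0}$ of the local group lifts to the element of
$\Spin(4m+2)$ with angles
\[ 2\pi, \;\; 2\pi a_1/a_0, \;\ldots,\; 2\pi a_{2m}/a_0 \;. \]
Replacing $a_{2m}$ by $a_{2m}-a_0$ leaves the local action unchanged and
multiplies this lift by $-1$. Now consider the five spin orbifolds
\begin{gather*}
P(2,1,\ldots,1,1) \;, \qquad P(2,1,\ldots,1,-1) \;, \qquad
P(3,1,\ldots,1,-2) \;, \\
P(4,1,\ldots,1,1) \;, \qquad P(4,1,\ldots,1,-3) \;.
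\end{gather*}
At $[1:0:\cdots:0]$ they realize $\C^{2m}/\Z_q$ for each $q$ and each spin
structure. The third has one more singular point, of type $\C^{2m}/\Z_2$. The
fifth has one more, of type $\C^{2m}/\Z_3$. The others have none.

We remove the extra points by induction on $q$. At an extra point, form the
connected sum with the oppositely oriented copy of an orbifold already
constructed, whose only singular point has the same type and spin structure. The
connected sum construction of Gromov and Lawson \cite{GL} is equivariant under
the local group, so positive scalar curvature is preserved. We obtain a closed
spin orbifold $(Y,g_Y)$ of positive scalar curvature with a single singular
point $y$, of the prescribed type.

Let $\gamma$ be the Green's function of the conformal Laplacian with pole $y$.
Then $Z=Y \setminus \{y\}$ with the metric $\gamma^{4/(n-2)} g_Y$ is complete
and scalar-flat. In inverted normal coordinates it has the stated asymptotics,
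see \cite{LP}. We orient $Z$ by these coordinates. The inversion is the identity
on the link, so the spin structure on the end is the prescribed one.
\QED
In the next lemma, ${\rm Sp}(1)$ acts on $\R^n=\Ha^m$ by left multiplication.
\begin{Lemma} \label{lower}
Let $\Gamma \subset {\rm Sp}(1)$ be a finite group which acts isometrically on a
flat torus $T^n$ with the given linear parts. Suppose that all stabilizers are
cyclic of order at most four. Then there is a closed, connected spin manifold
$M$ which has metrics $g_s$, $s \to 0$, with $\sup |R| \to 0$, with convergent,
positive volumes and with isoperimetric constants bounded away from zero, such
that
\begin{equation}
|\hat{A}(M)| \;=\; \frac{1}{|\Gamma|} \sum_{\gamma \in \Gamma} |1-\gamma|^{2m} \;.
\label{Gamma}
\end{equation}
\end{Lemma}
{\Proof}
Since ${\rm Sp}(1)$ is simply connected, it lifts to $G$. Together with the
translation invariant spin structure of $T^n$, this gives a spin structure on
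the smooth part of $X=T^n/\Gamma$. The singular points of $X$ are isolated and
of the types treated in Lemma~\ref{fill}. Near each of them we insert the
corresponding manifold $Z$, with lengths scaled by $s$, and we interpolate to
the flat metric on an annulus of fixed size. The resulting spin manifold
$(M,g_s)$ has $\sup |R| = O(s^\beta)$, and its volume tends to that of $X$.

A lower bound for the isoperimetric constant is equivalent to a uniform
inequality
\begin{equation}
\inf_{a \in \R} \|f-a\|_{L^{n/(n-1)}} \;\leq\; C\, \|\nabla f\|_{L^1} \;.
\label{sob}
\end{equation}
Up to a uniform bi-Lipschitz change, $M$ is the union of $X$ minus balls of
radius $cs$ and of finitely many cores. Each core is a rescaled copy of a fixed
compact, connected manifold, and it overlaps the first part in the annulus
$cs \leq r \leq 2cs$. Extend $f$ from these annuli into the removed balls of
$X$. By scale invariance, this increases $\|\nabla f\|_{L^1}$ by at most a fixed
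factor. Now apply (\ref{sob}) on $X$ and on each core. The inequality is scale
invariant, so $C$ does not depend on $s$. Since an annulus has volume comparable
to that of its core, we may use on the core the constant $a$ obtained on $X$.
This proves (\ref{sob}) on $M$.

By Cheeger's inequality, (\ref{seq}) holds as $s \to 0$. We compute the numbers
$k_\pm$. Each element of $S_\pm^\Gamma$ defines a parallel spinor on the smooth
part of $X$. Points have zero capacity, so cutting these spinors off near the
singular points shows that $k_\pm \geq \dim S_\pm^\Gamma$. Conversely, let
$\psi_s$ be $L^2$-normalized eigenspinors whose eigenvalues tend to zero. Since
$R \to 0$ uniformly, $\int |\nabla \psi_s|^2 \to 0$. By the inequalities of Kato
and Poincar\'e, $|\psi_s|$ is $L^2$-close to a constant, so no part of its norm
concentrates near the singular points. Hence an orthonormal family of such
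eigenspinors subconverges to an orthonormal family of parallel spinors on the
smooth part of $X$. These lift to constant, $\Gamma$-invariant spinors on $T^n$.
Thus $k_\pm = \dim S_\pm^\Gamma$, and Corollary~\ref{cor} gives
$\hat{A}(M)=I(\Gamma)$.

Finally, an element $\gamma \in {\rm Sp}(1)$ is conjugate to some $e^{i\theta}$,
all of whose angles equal $\theta$ for a suitable orientation of $\Ha^m$. By
(\ref{char}),
\[ {\rm tr}_{S_+}(\gamma)-{\rm tr}_{S_-}(\gamma)
\;=\; (-1)^m \left( 2\sin \frac{\theta}{2} \right)^{2m}
\;=\; (-1)^m\, |1-\gamma|^{2m} \;. \]
Averaging over $\Gamma$ gives (\ref{Gamma}).
\QED

\section{Proof of the Main Theorem and Applications}
Suppose that (\ref{formula}) fails for a sequence $M_i$ satisfying (\ref{cond})
with $\varepsilon_i \to 0$. The trivial group has $I(H)=0$, so
$\hat{A}(M_i) \neq 0$ and hence $\mu_0 \leq 0$. It follows that $\mu_1>0$, and
we rescale so that $\mu_1=1$. Then (\ref{seq}) holds, and Corollary~\ref{cor}
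gives a contradiction. Lemmas~\ref{upper} and~\ref{sparse} now yield (\ref{gap})
and the bound on the number of values.

For the converse, apply Lemma~\ref{lower} to the groups $\{\pm 1\}$ and
$\{\pm 1, \pm i\}$, acting linearly on $\Ha^m/\Z^{4m}$. The values of
(\ref{Gamma}) are
\[ \frac{4^m}{2} \;=\; 2^{2m-1} \qquad \mbox{and} \qquad
\frac{4^m+2 \cdot 2^m}{4} \;=\; 2^{2m-2}+2^{m-1} \;. \]
Reversing the orientation changes the sign of the genus.

For $n=8$ these two values are $8$ and $6$. The values $0,1,2,3,4$ are taken by
Ricci-flat manifolds: a torus, manifolds with holonomy $\Spin(7)$,
${\rm SU}(4)$, ${\rm Sp}(2)$, and the product of two $K3$ surfaces \cite{J}. To
obtain $5$, we use an action of the quaternion group which is known from the
theory of generalized Kummer surfaces. Let $\Lambda \subset \Ha$ be the ring of
Hurwitz quaternions, whose coordinates are all integers or all half-integers. On
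$\Ha/\Lambda$ put
\[ \alpha(x) \;=\; ix \;, \qquad \beta(x) \;=\; jx + \frac{1+i}{2} \;. \]
Since $(1+j)(1+i)/2$ and $(1+ij)(i-1)/2$ lie in $\Lambda$, we have
$\alpha^2=\beta^2=(\alpha\beta)^2=-1$. Thus $\alpha$ and $\beta$ generate the
quaternion group of order eight. If $\alpha$ fixes $x$, then
$(1-i)x \in \Lambda$. Because $(1-j)(1-i)^{-1} \in \Lambda$, also
$(1-j)x \in \Lambda$, and so $\beta$ does not fix $x$. Hence all stabilizers are
proper subgroups, which are cyclic of order at most four. For the diagonal
action on $(\Ha/\Lambda)^2$, formula (\ref{Gamma}) gives $(16+6 \cdot 4)/8=5$.
This completes the proof of Theorem~\ref{main}.

We turn to the applications.
\begin{Def}
A closed manifold has {\bf almost non-negative Ricci curvature} if it admits
metrics satisfying {\rm (I)} for every $\varepsilon>0$. It has {\bf spectrally
almost non-negative scalar curvature} if it admits metrics satisfying
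(\ref{cond}) for every $\varepsilon>0$.
\end{Def}
The $\hat{A}$-genus of a simply connected spin $4m$-manifold can be any integer
if $m$ is even, and any even integer if $m$ is odd. Theorem~\ref{main} therefore
has the following consequence.
\begin{Corollary} \label{ricci}
In every dimension $4m \geq 8$, there are simply connected spin manifolds which
satisfy (\ref{GG}) but do not have almost non-negative Ricci curvature. Among
the genera allowed by (\ref{GG}), the proportion which occurs with almost
non-negative Ricci curvature tends to zero as $m \to \infty$.
\end{Corollary}
An explicit example is the connected sum of $K3 \times K3$ with the Hilbert
square of a $K3$ surface. Both summands are Ricci-flat, and the sum has
$\hat{A}=7$.

For the next two results we need the surgery theorem of B\"ar and Dahl
\cite{BD}. It states that if $M$ is obtained from a closed, possibly
disconnected manifold $(M',g')$ by surgery of codimension at least three, then
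for given $c>0$, any finite number of the lowest eigenvalues of $-\Delta+cR$ on
$M'$ can be approximated by the corresponding eigenvalues of a metric on $M$.
Suppose that $M$ is simply connected and spin of dimension $4m \geq 8$, and that
$M'$ is a spin manifold with the same $\hat{A}$-genus. By Stolz \cite{St}, $M$
is spin bordant to the disjoint union of $M'$ and a manifold of positive scalar
curvature. By \cite{GL}, it is obtained from this union by surgeries of
codimension at least three. Shrinking the second component makes its eigenvalues
arbitrarily large. Hence the low spectrum of $M'$ can be approximated on $M$.
\begin{Thm}
A closed, simply connected $8$-manifold has spectrally almost non-negative
scalar curvature if and only if it is not spin or
$|\hat{A}(M)| \in \{0,1,2,3,4,5,6,8\}$.
\end{Thm}
{\Proof}
In the non-spin case there is a metric with $R>0$ by \cite{GL}. In the spin
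case, combine Theorem~\ref{main} with the preceding paragraph for $c=1/4$.
\QED
The invariant $\kappa(M)$ of \cite{BD} is the least integer $l$ such that for
every $\varepsilon>0$, there is a metric whose conformal Laplacian has its first
$l$ eigenvalues in $(-\varepsilon,\varepsilon)$ and the next one equal to $1$.
For simply connected spin manifolds of dimension $4m \geq 8$, B\"ar and Dahl
proved bounds of the form
\[ 2^{1-2m}\, |\hat{A}(M)| \;\leq\; \kappa(M) \;\leq\;
2^{-m}\, |\hat{A}(M)| + C(m) \;. \]
It turns out that the lower bound gives the true rate.
\begin{Thm}
Let $M$ be a closed, simply connected spin manifold of dimension $4m \geq 8$.
Then
\[ 0 \;\leq\; \kappa(M) - 2^{1-2m}\, |\hat{A}(M)| \;\leq\; C'(m) \;, \]
and the difference vanishes if $2^{2m-1}$ divides $\hat{A}(M)$.
\end{Thm}
{\Proof}
We may assume that $\hat{A}(M)=pN+q$ with $p \geq 0$ and $0 \leq q<N$. On the
manifold with $\hat{A}=N$ constructed above, $\sup |R| \to 0$ while $\lambda_1$
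stays bounded away from zero. Thus exactly one eigenvalue of its conformal
Laplacian tends to zero. Let $M'$ be the disjoint union of $p$ copies of this
manifold and, if $q \neq 0$, of a fixed simply connected spin manifold $M_q$
with genus $q$. Approximating the low spectrum of $M'$ on $M$, we get
$\kappa(M) \leq p+\kappa(M_q)$, where the last term is absent if $q=0$. There
are only finitely many $q$.
\QED
We finally show that Corollary~\ref{ricci} has no analogue in dimension four.
This needs only a short construction. It follows Anderson's idea of inserting
gravitational instantons into a collapsed flat region \cite{An}. Taub--NUT
pieces are used in a similar way in \cite{Fo, Lo}.
\begin{Thm} \label{four}
For every $l \geq 0$, the manifold $K3 \,\#\, l\,(S^2 \times S^2)$ has metrics
of bounded diameter with $\sup |{\rm Ric}| \to 0$. A closed, simply connected,
smooth $4$-manifold is homeomorphic to one with almost non-negative Ricci
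curvature if and only if it is not spin or $|\hat{A}| \leq 2$.
\end{Thm}
{\Proof}
Consider the flat orbifold $(T^3 \times S^1)/\{\pm 1\}$, where $T^3$ is fixed
and the circle has length $2\pi s$. Choose $l$ balls $B_j \subset T^3$ such that
the $2l$ balls $\pm B_j$ are disjoint, and choose two points in each $B_j$. Over
$B_j$ minus these points, take the circle bundle of degree $+1$ around one point
and $-1$ around the other. Let $r$ be the distance from the nearer point. Fix a
connection form $\theta$ which is the trivial one near $\partial B_j$ and
satisfies $d\theta = \pm *d(1/(2r))$ near the two points. Fix also a function
$f \geq 0$ which vanishes near $\partial B_j$ and equals $1/(2r)$ near the two
points. We replace $B_j \times S^1$ by this bundle, with the metric
\[ (1+sf)\, dx^2 + \frac{s^2\, \theta^2}{1+sf} \;. \]
Near either point this is the Taub--NUT metric, which is Ricci-flat and extends
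smoothly after adding one point. Elsewhere we can write locally
$s\theta=dt+sa$ with a fixed form $a$, so the curvature is $O(s)$. For fixed
$s$, we then replace the sixteen orbifold points by Eguchi--Hanson metrics, cut
off on fixed flat annuli. If their scale is small enough, this contributes at
most $s$ to the Ricci curvature.

The new piece over $B_j$ is diffeomorphic to $S^2 \times D^2$. The resulting
manifold is thus obtained from the Kummer surface by surgery on $l$ circles. As
$K3$ is simply connected, it is the connected sum of $K3$ with $l$ sphere
bundles over $S^2$. These bundles are trivial provided that the manifold is
spin. The spin structure of $K3$ is given by its holomorphic volume form, which
is constant on the flat part. On $B_j \times S^1$ it is therefore defined by the
translation invariant frame. This frame extends over the circle bundle, by
taking horizontal lifts and the vertical field. The spin structure extends over
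the added points as well, because their links are $3$-spheres. This proves the
first statement.

The condition in the second statement is necessary by (\ref{GG}), since the
signature and the spin condition are topological. For sufficiency we use the
theorems of Freedman and Donaldson, see \cite{DK}. A smooth, simply connected
$4$-manifold which is not spin, or has signature zero, is homeomorphic to $S^4$
or to a connected sum of copies of $S^2 \times S^2$ or of $\pm \C P^2$. All
these have metrics of positive Ricci curvature \cite{SY}. By Rokhlin's theorem,
the only remaining case is that of a spin manifold of signature $\pm 16$. Then
$b_2^\pm \geq 3$, and the manifold is homeomorphic to some
$K3 \,\#\, l\,(S^2 \times S^2)$.
\QED
For $l \geq 1$, the manifolds in Theorem~\ref{four} have no metric with
$R \geq 0$. Such a metric would have a parallel spinor and would be
hyperk\"ahler, which forces $b_2=22$. Thus a simply connected manifold can be
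almost Ricci-flat without admitting non-negative scalar curvature. Kapovitch and
Lott \cite{KL} proved that a non-collapsed, almost Ricci-flat spin $4$-manifold
with $\hat{A} \neq 0$ admits a Ricci-flat metric. The examples show that their
lower bound on the volume cannot be dropped.

\end{document}
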